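\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,paralist}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
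\numberwithin{equation}{section}

\title{Convergence of the KPZ equation\\ to the KPZ fixed point in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h$ be the Hopf--Cole solution of the KPZ equation on the line. Under the
$1\!:\!2\!:\!3$ scaling, $h$ is known to converge weakly to the KPZ fixed point. We prove
that the law of the whole height profile on a compact interval converges in total
variation, jointly at finitely many times. The limiting initial profile can be any upper
semicontinuous function with a linear upper bound. In particular, the flat solution
converges in total variation to the Airy$_1$ process. We deduce that the KPZ fixed point
is strong Feller for observables on compact intervals. We also obtain a limit theorem for
spatial averages of measurable functions of the microscopic increments of $h$. The proof
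combines a Cameron--Martin inequality for the Green's function, a Girsanov coupling, and
time reversal.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Let $\xi$ be a space-time white noise, and consider the KPZ equation
\begin{equation}\label{E:KPZ}
 \partial_t h=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+\xi
 \qquad[t>0,\ x\in\R].
\end{equation}
Its Hopf--Cole solution is $h=\log Z$, where $Z$ is the mild It\^o solution of
\begin{equation}\label{E:SHE}
 \partial_tZ=\tfrac12\partial_x^2Z+\xi Z.
\end{equation}
Write $Z(s,y;t,x)$ for the Green's function of \eqref{E:SHE}. For $\beta\ge1$ we rescale it by
\[
 K_\beta(s,y;t,x):=2\beta^2\e^{\beta^3(t-s)/12}\,Z(2\beta^3s,2\beta^2y;2\beta^3t,2\beta^2x),
 \qquad L_\beta:=\beta^{-1}\log K_\beta .
\]
The rescaled height with initial measure $\nu$ is
\[
 H^\nu_\beta(t,x):=\beta^{-1}\log\int_\R K_\beta(0,y;t,x)\,\nu(\d y).
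\]
When $\nu(\d y)=\e^{\beta f(y)}\d y$ we write $H_\beta^f$. In that case
$H^f_\beta(t,x)=\beta^{-1}[h(2\beta^3t,2\beta^2x)+\beta^3t/12]$, where $h$ solves
\eqref{E:KPZ} with $h(0,x)=\beta f(x/(2\beta^2))$.

Amir, Corwin and Quastel \cite{ACQ} found the one-point limit as $\beta\to\infty$ for
$\nu=\delta_0$. Quastel and Sarkar \cite{QS} and Vir\'ag \cite{Virag} proved that $H^f_\beta$
converges to the KPZ fixed point $\h^f$ of Matetski, Quastel and Remenik \cite{MQR}. Wu
\cite{Wu} proved that $L_\beta$ converges to the directed landscape $\cL$ of Dauvergne,
Ortmann and Vir\'ag \cite{DOV}. The two limits are related \cite{NQR} by
\[
 \h^f(t,x)=\sup_{y\in\R}\,[f(y)+\cL(0,y;t,x)].
\]

These are theorems on weak convergence, and they do not see changes of size $o(\beta)$ in
the height $h$. They therefore give no control of probability densities, or of the joint
behavior of the order $\beta^2$ unit increments of $h$ that make up a window on the KPZ
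scale. The problem we study is whether the fixed point describes all of this as well. Can
$H^f_\beta(t)$ and $\h^f(t)$ be coupled so that, with probability tending to one, they are
\emph{equal} on a given compact interval?

The closest earlier results compare a single profile with Brownian motion. Quastel and
Remenik \cite{QR} proved local Brownian properties of \eqref{E:KPZ} for special initial
data. For the narrow wedge, Corwin and Hammond \cite{CH14,CH16} obtained local absolute
continuity, both in the limit and uniformly in $\beta$. Sarkar and Vir\'ag \cite{SV} proved
that the increments of $\h^f(t)$ are locally absolutely continuous for every $f$, and
Tassopoulos and Sarkar \cite{TS25,TS26} made this quantitative and mutual. In exponential
last-passage percolation, Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS} showed that
increments are close to stationary ones in total variation, on windows that are small on
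the KPZ scale. None of these results identifies a limit in total variation on a window of
full KPZ size.

Theorem \ref{T:TV} answers the question affirmatively, for general initial data and jointly
at finitely many times. As far as we know, this is new even for the flat initial condition.
Theorem \ref{T:SF} strengthens the Feller property of the KPZ fixed point \cite{MQR} to
continuity in total variation on compact intervals. Corollary \ref{C:avg} treats spatial
averages of microscopic observables. Our argument gives no rate of convergence.

\medskip
Three familiar approaches to total variation estimates do not apply directly:
\begin{compactitem}
\item The Brownian Gibbs property \cite{CH16} gives a local density for the narrow wedge
 solution. It says nothing directly about a superposition of narrow wedges.
\item Shifts of the noise give the strong Feller property of \eqref{E:KPZ} on bounded domains
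 \cite{HM,KM}, but they are expensive on the KPZ scale. A shift of $\xi$ that is constant on
 a box of size $\beta^3\times\beta^2$, and raises $H_\beta$ by $\ep$, has squared norm of order
 $\ep^2\beta$.
\item At zero temperature, coalescence of geodesics makes the increments of different
 solutions agree exactly. This mechanism is absent for \eqref{E:KPZ}; see Remark \ref{R:two}.
\end{compactitem}

\medskip
The main step of our proof is to show that two initial profiles with the same limit produce
laws that are close in total variation. In Section \ref{S:stab} we show that, up to an
exponentially small error, the solution depends on its initial profile through finitely
many real weights. We then use a transformation of the Green's function that shifts those
weights, fixes the other terms, and has a cost that is small uniformly in $\beta$. It
is built from the Gibbs property and the invariance of partition functions under geometric
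RSK; the same two tools, or their zero-temperature forms, underlie \cite{DOV,SV,Wu}. The
exponentially small error is removed during the last microscopic unit of time
(Section \ref{S:last}). This allows us to replace the initial profile by a Brownian one, for
which time reversal turns weak convergence into convergence of densities (Section \ref{S:TV}).

Throughout, $\beta\to\infty$ along an arbitrary sequence. Brownian motions have variance
$2$ per unit length unless they are called standard, and spaces of continuous functions
carry the locally uniform topology. We write $\TV(P,Q)=\sup_E|P(E)-Q(E)|$, and use the same
symbol for random variables. This distance is convex, and lower semicontinuous under weak
convergence. For random continuous functions it is the supremum of the distances between
finite-dimensional marginals.

\section{Main results}

Let $\UC$ be the set of upper semicontinuous $f:\R\to[-\infty,\infty)$ such that
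$f\not\equiv-\infty$ and $f(y)\le A(1+|y|)$ for some $A$. For nonzero measures $\nu_\beta$ and
$f\in\UC$, we write $\nu_\beta\to f$ if there is a constant $A$ with
\begin{equation}\label{E:growth}
 \nu_\beta([j,j+1])\le\e^{\beta A(1+|j|)}\qquad\text{for all $j\in\Z$ and all $\beta$},
\end{equation}
and if, for all compact sets $C$ and open sets $O$,
\begin{equation}\label{E:LDP}
 \limsup_{\beta\to\infty}\beta^{-1}\log\nu_\beta(C)\le\sup_Cf,\qquad
 \liminf_{\beta\to\infty}\beta^{-1}\log\nu_\beta(O)\ge\sup_Of .
\end{equation}
This covers flat and half-flat data, narrow wedges, and $\nu_\beta=\e^{\beta f}\d y$ for
every continuous real-valued $f\in\UC$. No regularity is required of $\nu_\beta$.

\begin{theorem}\label{T:TV}
Suppose that $\nu_\beta\to f\in\UC$. For every compact interval $I$ and all $0<t_1<\dots<t_k$,
\begin{equation}\label{E:TV}
 \lim_{\beta\to\infty}\TV\Big(\big(H^{\nu_\beta}_\beta(t_j)|_I\big)_{j\le k}\ ,\
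 \big(\h^f(t_j)|_I\big)_{j\le k}\Big)=0,
\end{equation}
where both sides are random elements of $C(I)^k$.
\end{theorem}

By conditioning, the theorem extends to random initial data that are independent of the
noise and converge almost surely. Since $\h^0(1,x)$ has the law of
$2^{1/3}\mathcal{A}_1(2^{-2/3}x)$, where $\mathcal{A}_1$ is the Airy$_1$ process \cite{MQR}, the flat
case reads as follows.

\begin{corollary}
Let $h$ solve \eqref{E:KPZ} with $h(0)\equiv0$. As $T\to\infty$, the process
$x\mapsto T^{-1/3}[h(T,2T^{2/3}x)+T/24]$ converges to $\mathcal{A}_1$ in total variation on every
compact interval.
\end{corollary}

The next result concerns the limit alone. We say that $f_n\to f$ in $\UC$ if the $f_n$ have a
common linear upper bound, $\limsup_n\sup_Cf_n\le\sup_Cf$ for compact $C$, and
$\liminf_n\sup_Of_n\ge\sup_Of$ for open $O$. The last two conditions express local convergence
of hypographs.

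\begin{theorem}\label{T:SF}
If $f_n\to f$ in $\UC$, then $(\h^{f_n}(t_j)|_I)_{j\le k}\to(\h^f(t_j)|_I)_{j\le k}$ in total
variation, for every compact interval $I$ and all $0<t_1<\dots<t_k$. In particular,
$\E F(\h^{f_n}(t)|_I)\to\E F(\h^f(t)|_I)$ for every $t>0$ and every bounded measurable $F$.
\end{theorem}

Spatial averages of the stochastic heat equation at a fixed time have Gaussian fluctuations;
see Huang, Nualart and Viitasaari \cite{HNV}. Theorem \ref{T:TV} gives access to averages over
$N$ sites at times of order $N^{3/2}$. Fix $t>0$, put $N:=\lfloor2\beta^2\rfloor$, and let
\[
 \Delta_j:=\beta\Big[H_\beta^{\nu_\beta}\Big(t,\frac{j}{2\beta^2}\Big)
 -H_\beta^{\nu_\beta}\Big(t,\frac{j-1}{2\beta^2}\Big)\Big]
\]
be the unit increments of the unscaled height at time $2\beta^3t$.

\begin{corollary}\label{C:avg}
Suppose that $\nu_\beta\to f\in\UC$. Let $\cN$ be a standard normal variable independent of
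$\h^f$, and let $\varphi$ be a measurable function with $\E\varphi(\cN)=0$ and
$\E\varphi(\cN)^2<\infty$. Put $a:=\E[\cN\varphi(\cN)]$ and $\sigma^2:=\E\varphi(\cN)^2-a^2$. Then
\[
 \frac1{\sqrt N}\sum_{j=1}^N\varphi(\Delta_j)\to
 \frac a{\sqrt2}\,\big[\h^f(t,1)-\h^f(t,0)\big]+\sigma\cN\qquad\text{in distribution}.
\]
\end{corollary}

\begin{remark}\label{R:two}
Weak convergence holds jointly for several initial conditions, but \eqref{E:TV} does not.
Indeed, $x\mapsto L_\beta(0,1;t,x)-L_\beta(0,0;t,x)$ is strictly increasing by \eqref{E:TP}
below, whereas its limit is locally constant outside a set of Hausdorff dimension $1/2$
\cite{BGH}. The two laws are singular on every interval.
\end{remark}

Theorem \ref{T:SF} and Corollary \ref{C:avg} follow quickly from Theorem \ref{T:TV}, so we
prove them here.

\begin{proof}[Proof of Theorem \ref{T:SF}]
For $g\in\UC$ define
\[
 \nu_\beta[g]:=\sum_{j\in\Z}\exp\Big(\beta\max_{[j/\beta,(j+1)/\beta]}g\Big)\,\delta_{j/\beta}.
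\]
A compact set contains $O(\beta)$ atoms of this measure, and the mesh tends to zero. Hence
$\nu_{\beta_n}[g_n]\to g$ whenever $g_n\to g$ in $\UC$ and $\beta_n\to\infty$. In particular
$\nu_\beta[f_n]\to f_n$ for fixed $n$. By Theorem \ref{T:TV} we can choose $\beta_n\uparrow\infty$
so that the distance in \eqref{E:TV}, for the pair $(\nu_{\beta_n}[f_n],f_n)$, is at most $1/n$.
Since $\nu_{\beta_n}[f_n]\to f$, a second application of Theorem \ref{T:TV} and the triangle
inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:avg}]
Write $\varphi(z)=az+\varphi_0(z)$, and regard $S_\beta:=N^{-1/2}\sum_{j\le N}\varphi_0(\Delta_j)$ as
a measurable function of the increments of a profile on $[0,1]$. If the profile is a Brownian
motion $B$, the $\Delta_j$ are independent standard normals, and $\varphi_0(\Delta_j)$ is centered
and uncorrelated with $\Delta_j$. By Donsker's theorem in two dimensions, $(B,S_\beta(B))$
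converges in distribution to $(B,\sigma\cN)$, with $\cN$ independent of $B$. The same holds under
any absolutely continuous change of the law of $B$, because a density can be approximated in
$L^1$ by bounded continuous functions. By (F5) below, it holds for the increments of
$\h^f(t)$. Theorem \ref{T:TV} transfers the conclusion to $H_\beta^{\nu_\beta}(t)$. Finally, the sum
of the $\Delta_j$ telescopes, and $\beta/\sqrt N\to1/\sqrt2$.
\end{proof}

\section{Preliminaries}

This section lists the known results that we use and proves three auxiliary facts. By
translation invariance, it is enough to prove Theorem \ref{T:TV} for
\[
 I=[1,M-1],\qquad\text{and we put}\qquad J:=[0,M],
\]
where $M>2$ is arbitrary. Let $\cC$ be the set of continuous real-valued functions in $\UC$.
Convergence in $\cC$ means locally uniform convergence with a common linear upper bound. If
$f_\beta\to f$ in $\cC$, then $\e^{\beta f_\beta}\d y\to f$ in the sense of
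\eqref{E:growth}--\eqref{E:LDP}.

\subsection{Known results}

\noindent\textbf{(F1)} (Alberts, Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{AJRS}.)
The Green's function is continuous and positive, satisfies the Chapman--Kolmogorov identity,
and gives the solutions of \eqref{E:SHE} by superposition. It is independent over disjoint time
intervals, and its law is invariant under space-time shifts. The field $(y,x)\mapsto Z(0,y;t,x)$
has the same law as $(y,x)\mapsto Z(0,x;t,y)$. Almost surely,
\begin{equation}\label{E:TP}
 Z(0,y;t,x)\,Z(0,y';t,x')>Z(0,y;t,x')\,Z(0,y';t,x)\qquad[y<y',\ x<x'].
\end{equation}
If $p_t$ is the standard heat kernel, then $\E[p_t(x-y)/Z(0,y;t,x)]$ is bounded over
$t\in(0,1]$ and $x,y\in\R$.

\smallskip\noindent\textbf{(F2)} (Wu \cite[Theorem 1.6]{Wu}.)
$L_\beta\to\cL$ in distribution, locally uniformly in $(s,y;t,x)$ with $s<t$. The landscape
is independent over disjoint time intervals and satisfies the metric composition law
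\cite{DOV}. Thus $\h^f$, like $H^\nu_\beta$, is a time-homogeneous Markov process.

\smallskip\noindent\textbf{(F3)} (Corwin, Ghosal and Hammond \cite[Propositions 4.1 and 4.2]{CGH}.)
The variables $\sup_x[L_\beta(0,0;t,x)+x^2/(2t)]$ and $\sup_{|x|\le1}|L_\beta(0,0;t,x)|$ have
bounded second moments, uniformly for $\beta\ge1$ and $t$ in a compact subset of $(0,\infty)$.

\smallskip\noindent\textbf{(F4)} (Time reversal.)
Let $B$ be a two-sided Brownian motion independent of the noise, and let $H:=H^B_\beta(t)$. Then
\begin{equation}\label{E:rev}
 (B\,,H)\quad\text{has the same law as}\quad(H(0)-H\,,\,H(0)-B).
\end{equation}
We recall the reason. For asymmetric simple exclusion in equilibrium at density $1/2$,
reversing time exchanges the two jump rates, and so does exchanging particles and holes. Its
height function $\zeta$, with $\zeta(0,0)=0$, therefore has the same law on $[0,T]\times\Z$ as
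$\zeta(T,0)-\zeta(T-s,x)$. This identity is unaffected by adding a multiple of $s$ to $\zeta(s,x)$.
It passes to the weakly asymmetric limit, which is the stationary solution of \eqref{E:KPZ} by
Bertini and Giacomin \cite{BG}.

\smallskip\noindent\textbf{(F5)} (Sarkar and Vir\'ag \cite[Theorem 1.2]{SV}.)
For $f\in\UC$ and $t>0$, the function $\h^f(t)$ is \emph{Brownian on compacts}. That is, the law
of its increments on any compact interval is absolutely continuous with respect to that of
Brownian motion.

\smallskip\noindent\textbf{(F6)} (Busani, Sepp\"al\"ainen and Sorensen \cite[Theorem 2.1]{BSS},
for two components of the stationary horizon.)
Let $B_1,B_2$ be independent two-sided Brownian motions with drifts $-\theta$ and $\theta>0$. Put
\[
 \Sigma(y):=\sup_{z\le y}(B_2-B_1)(z),\qquad G_-:=B_1,\qquad G_+:=B_1+\Sigma-\Sigma(0).
\]
Then $G_+$ is a Brownian motion with drift $\theta$. If $(G_-,G_+)$ is independent of $\cL$, then
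the increments of $(\h^{G_-}(t),\h^{G_+}(t))$ have the same joint law as those of $(G_-,G_+)$.

\subsection{Laplace's method}\label{S:Laplace}

For the rest of this section fix $t>0$ and times $t_\beta\in[t/2,t]$ with $t_\beta\to t$. We
abbreviate
\[
 K_\beta(y,x):=K_\beta(0,y;t_\beta,x),\qquad L_\beta(y,x):=L_\beta(0,y;t_\beta,x),\qquad
 L(y,x):=\cL(0,y;t,x).
\]

\begin{lemma}\label{L:Gamma}
The variables $\Gamma_\beta:=\sup_{x,y}\,[L_\beta(y,x)+(x-y)^2/(4t)-|x|]$ are tight.
\end{lemma}

\begin{proof}
Let $j\in\Z$ and $x\in[j,j+1]$. By \eqref{E:TP},
\[
 L_\beta(y,x)\le L_\beta(y,i)+L_\beta(j,x)-L_\beta(j,i),
\]
with $i=j+1$ if $y\ge j$, and $i=j$ if $y<j$. Also $(y-i)^2\ge\frac12(y-x)^2-1$. By (F3) and the
symmetries in (F1), the supremum of $L_\beta(y,x)+(x-y)^2/(4t)$ over $y\in\R$ and $x\in[j,j+1]$
has a second moment bounded uniformly in $j$ and $\beta$. Hence
$\P\{\Gamma_\beta>\lambda+1\}\le C\sum_j(\lambda+|j|)^{-2}$ for $\lambda>0$. In the other direction,
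$\Gamma_\beta\ge L_\beta(0,0)$.
\end{proof}

By (F2) and Skorokhod's theorem, every subsequence has a further subsequence along which we can
realize $L_\beta\to L$ locally uniformly, with $\sup_\beta\Gamma_\beta<\infty$, almost surely. We call
this a \emph{convergent coupling}. To prove that a sequence of distances tends to zero, we may
always pass to such a subsequence. For $f\in\cC$, let
\[
 \cR(f):=\{y:\ y\text{ maximizes }f+L(\cdot\,,x)\text{ for some }x\in J\}.
\]
This set is compact and nonempty, because $L$ inherits the parabolic bound of Lemma \ref{L:Gamma}.

\begin{lemma}\label{L:Laplace}
Under \eqref{E:growth} there is a constant $C=C(A,t)$ such that
\begin{equation}\label{E:Hgrowth}
 H^{\nu_\beta}_\beta(t_\beta,x)\le\Gamma_\beta+C(1+|x|)\qquad[x\in\R].
\end{equation}
In a convergent coupling, the following hold almost surely.
\begin{compactenum}[\rm(i)]
\item If $\nu_\beta\to f\in\UC$, then $H^{\nu_\beta}_\beta(t_\beta)\to\h^f(t)$ in $\cC$.
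\item If $f_\beta\to f$ in $\cC$ and $O\supset\cR(f)$ is open, then for some random $\kappa>0$ and
all large $\beta$,
\[
 \int_{\R\setminus O}\e^{\beta f_\beta(y)}K_\beta(y,x)\,\d y\le
 \e^{-\kappa\beta}\int_\R\e^{\beta f_\beta(y)}K_\beta(y,x)\,\d y\qquad[x\in J].
\]
\end{compactenum}
\end{lemma}

\begin{proof}
The interval $[j,j+1]$ contributes at most $\e^{\beta u_j}$ to $\int K_\beta(y,x)\,\nu_\beta(\d y)$, where
\[
 u_j:=A(1+|j|)+\Gamma_\beta+|x|-\dist(x,[j,j+1])^2/(4t).
\]
Since $(\sum\e^{\beta u_j})^{1/\beta}\le\sum\e^{u_j}$, we obtain \eqref{E:Hgrowth}. For the same reason,
$\{|y|>n\}$ contributes at most $\e^{-\beta c_n}$, where $c_n\to\infty$ uniformly in $\beta$ and in
bounded $x$.

Let $x_\beta\to x$. Cover $[-n,n]$ by short compact intervals and apply the first half of
\eqref{E:LDP} to each. This gives $\limsup H_\beta^{\nu_\beta}(t_\beta,x_\beta)\le\h^f(t,x)$. The second
half of \eqref{E:LDP}, applied to a short open interval around a maximizer, gives the matching
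lower bound. This proves (i).

On the closed set $(\R\setminus O)\times J$, the continuous function $f(y)+L(y,x)-\h^f(t,x)$ is
negative and tends to $-\infty$ as $|y|\to\infty$. It is therefore at most $-2\kappa$ for some
$\kappa>0$. Together with (i) and the bound for $|y|>n$, this proves (ii).
\end{proof}

\subsection{A Cameron--Martin inequality for the Green's function}

Write $K=K_\beta$, viewed as a function on $\R\times J$. By \eqref{E:TP}, the ratio
\[
 r(y,x):=K(y,x)/K(y,0)
\]
is continuous and nondecreasing in $y$. Let $\mu_x$ be the measure on $[-\infty,\infty)$ with
$\mu_x([-\infty,y])=r(y,x)$. Its only possible atom is at $-\infty$. For nonnegative
$\psi\in C_c^\infty(\R)$, with $\psi(-\infty):=0$, define
\begin{align}
 K^\psi(y,x)&:=K(y,0)\,\e^{\beta\psi(y)}\int_{[-\infty,y]}\e^{-\beta\psi}\,\d\mu_x\label{E:Kpsi}\\
 &\phantom{:}=K(y,x)+\beta K(y,0)\int_{-\infty}^y\psi'(z)\,\e^{\beta(\psi(y)-\psi(z))}\,r(z,x)\,\d z.
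 \label{E:Kpsi2}
\end{align}
The second form comes from integration by parts. By \eqref{E:Kpsi}, replacing $K$ with $K^\psi$ has
the effect
\begin{equation}\label{E:effect}
 K(\cdot\,,0)\mapsto\e^{\beta\psi}K(\cdot\,,0),\qquad\mu_x\mapsto\e^{-\beta\psi}\mu_x,
\end{equation}
and it changes $\beta^{-1}\log K$ by at most $\|\psi\|_\infty$ everywhere.

\begin{proposition}\label{P:CM}
For every measurable $F\ge0$ on $C(\R\times J)$,
\begin{equation}\label{E:CM}
 \E\Big[F(K^\psi)\exp\Big\{\frac12\int\psi''(y)L_\beta(y,0)\,\d y-\frac14\int\psi'(y)^2\,\d y\Big\}\Big]
 \le\E F(K).
\end{equation}
Consequently, for fixed nonnegative $\chi_1,\dots,\chi_m\in C_c^\infty(\R)$,
\begin{equation}\label{E:omega}
 \omega(\delta):=\limsup_{\beta\to\infty}\ \sup_{s\in[0,\delta]^m}
 \TV\big(K_\beta^{s_1\chi_1+\dots+s_m\chi_m},K_\beta\big)\to0\qquad\text{as }\delta\downarrow0.
\end{equation}
\end{proposition}

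The proof goes through the O'Connell--Yor polymer. Let $B_1,\dots,B_n$ be independent standard
Brownian motions. For $0\le x<y$ put
\[
 O_n(y,x):=\int_{x=s_{n+1}\le s_n\le\dots\le s_1=y}
 \exp\Big\{\sum_{j=1}^n[B_j(s_j)-B_j(s_{j+1})]\Big\}\,\d s_2\cdots\d s_n .
\]
Geometric RSK maps $(B_j)$ to continuous functions $Y_1,\dots,Y_n$ on $(0,\infty)$ with
$\e^{Y_1(y)}=O_n(y,0)$; see O'Connell \cite{OC}. We use three known facts.
\begin{compactenum}[(a)]
\item For $x>0$, the value of $O_n(y,x)$ is unchanged when $(B_j)$ is replaced by $(Y_j)$
 \cite{NY,Corwin}.
\item Given $Y_2,\dots,Y_n$ and the values of $Y_1$ outside $(a,b)$, where $a>0$, the law of $Y_1$
 on $[a,b]$ is that of a standard Brownian bridge reweighted by
 $W(Y_1):=\exp\{-\int_a^b\e^{Y_2-Y_1}\}$ \cite{OC,CH16}.
\item For $T>0$ there are constants $C_n,C_n'$ such that
 $\log O_n(\sqrt{nT}+y,x)-C_n(y-x)-C_n'$ converges to $\log Z(0,y;T,x)$ in finite-dimensional
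 distributions. For $x=0$ the convergence is locally uniform in $y$. See \cite{CH16,Nica} and
 \cite[Propositions 1.10 and 1.11]{Wu}, together with the symmetry in (F1).
\end{compactenum}

\begin{proof}[Proof of Proposition \ref{P:CM}]
We first work in unscaled variables, where the transformation is given by
\eqref{E:Kpsi}--\eqref{E:Kpsi2} with $\beta=1$. Let $F\ge0$ be a bounded continuous function of
the values at finitely many points $(y_l,x_l)$, with $x_l\ge0$. Let $\phi\ge0$ be smooth and
supported in $(a,b)$, where $a>\max_lx_l$. By (a), for $x>0$,
\begin{equation}\label{E:OY}
 O_n(y,x)=\e^{Y_1(y)}\int_x^yU(z,x)\,\e^{-Y_1(z)}\,\d z,
\end{equation}
where $U\ge0$ depends only on $Y_2,\dots,Y_n$. Comparison with \eqref{E:Kpsi} shows that
replacing $Y_1$ by $Y_1+\phi$ turns $O_n$ into $O_n^\phi$. This is also true for $x=0$.

Condition as in (b), and regard $F(O_n)$ as a function $\tilde F(Y_1)$. For a standard bridge $X$,
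the Cameron--Martin formula gives
\[
 \E\Big[\tilde F(X+\phi)\,W(X)\,\e^{\int\phi''X-\frac12\int(\phi')^2}\Big]
 =\E[\tilde F(X)W(X-\phi)]\le\E[\tilde F(X)W(X)],
\]
because $W$ is increasing and $\phi\ge0$. Divide by $\E W(X)$ and average over the conditioning:
\begin{equation}\label{E:CMn}
 \E\Big[F(O_n^\phi)\exp\Big\{\int\phi''\log O_n(\cdot\,,0)-\frac12\int(\phi')^2\Big\}\Big]\le\E F(O_n).
\end{equation}

The transformation commutes with multiplication by $\e^{-C_n(y-x)-C_n'}$, and $\phi''$ integrates
affine functions to zero. So \eqref{E:CMn} holds for the shifted and normalized fields in (c),
for any fixed nonnegative $\phi\in C_c^\infty(\R)$ and all large $n$. By \eqref{E:OY}, the ratios
$r(\cdot\,,x_l)$ of those fields are monotone. Their limits are continuous, so the convergence
in (c) is locally uniform in $y$, jointly for $x=0$ and the finitely many $x_l$. Formula
\eqref{E:Kpsi2} is continuous for this convergence. Fatou's lemma now yields \eqref{E:CMn} with
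$Z(0,\cdot\,;T,\cdot)$ in place of $O_n$. This is an inequality between two finite measures, so it
extends to all measurable $F\ge0$. Taking $T=2\beta^3t_\beta$ and
$\phi(y)=\beta\psi(y/(2\beta^2))$, we obtain \eqref{E:CM}.

Let $\Xi$ be the exponential in \eqref{E:CM}. For $0\le F\le1$,
\[
 \E F(K^\psi)\le\E[F(K^\psi)\,\Xi]+\E(1-\Xi)_+\le\E F(K)+\E(1-\Xi)_+ .
\]
Hence $\TV(K^\psi,K)\le\E\min(1,|\log\Xi|)$. Since $L_\beta(\cdot\,,0)$ is tight in $C(\R)$,
\eqref{E:omega} follows.
\end{proof}

\subsection{Location of the maximizers}

By \eqref{E:TP} and (F2), for $y<y'$ the increment $L(y',x)-L(y,x)$ is nondecreasing in $x$.
In particular,
\[
 \rho(y):=L(y,M)-L(y,0)
\]
is nondecreasing. Let $\cS$ be the closed set of points at which $\rho$ is not locally constant.
We call a nonrandom $f\in\cC$ \emph{regular} (for $t$ and $J$) if $\cR(f)\cap\cS=\varnothing$ almost
surely.

\begin{proposition}\label{P:regular}
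A random element $f$ of $\cC$ that is Brownian on compacts is almost surely regular.
\end{proposition}

\begin{proof}
We compare $L$ with stationary profiles, in the manner of Cator and Pimentel \cite{CP}. Take $f$,
$L$ and the pair $(G_-,G_+)$ of (F6) to be independent. By Fubini's theorem it suffices to show
that $\cR(f)\cap\cS\cap(-n,n)$ is almost surely empty, for each $n$. Put
\[
 \tilde G_\pm(y):=\max_{x\in\R}\,[G_\pm(x)+L(y,x)].
\]
Let $\Omega_\theta$ be the event that, for all $|y|\le n$, every maximizer for $\tilde G_+(y)$ exceeds
$M$ and every maximizer for $\tilde G_-(y)$ is negative. Write $G_+(x)=B(x)+\theta x$. The maximum
over $x\le M$ is at most $\theta M+\sup_x[B(x)+L(y,x)]$, while the value at $M+1$ is
$\theta(M+1)+B(M+1)+L(y,M+1)$. The same comparison applies to $G_-$. Hence $\P(\Omega_\theta)\to1$ as
$\theta\to\infty$.

On $\Omega_\theta$, for $-n\le y<y'\le n$ and $x\in J$,
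\begin{equation}\label{E:sandwich}
 \tilde G_-(y')-\tilde G_-(y)\le L(y',x)-L(y,x)\le\tilde G_+(y')-\tilde G_+(y).
\end{equation}
Indeed, if $x^*>M$ is a maximizer for $\tilde G_+(y)$, then the right side is at least
$L(y',x^*)-L(y,x^*)$. For the left side use a maximizer for $\tilde G_-(y')$.

By \eqref{E:sandwich}, on $\Omega_\theta$ every $y\in\cR(f)\cap\cS\cap(-n,n)$ has the following properties.
The function $\tilde G_+-\tilde G_-$ is not locally constant at $y$, and for all small $u\ge0$,
\[
 (f+\tilde G_+)(y-u)\le(f+\tilde G_+)(y),\qquad(f+\tilde G_-)(y+u)\le(f+\tilde G_-)(y).
\]
We show that almost surely no point has these properties. They involve only increments, so by
(F6) and the symmetry of $L$ we may replace $(\tilde G_-,\tilde G_+)$ by $(B_1,B_1+\Sigma)$. Since $\Sigma$
is not locally constant at $y$, we have $\Sigma(y)=(B_2-B_1)(y)$. Thus $B_1+\Sigma$ equals $B_2$ at
$y$, and it is at least $B_2$ everywhere. Consequently, for all small $u\ge0$,
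\begin{equation}\label{E:three}
\begin{gathered}
 (f+B_2)(y-u)\le(f+B_2)(y),\qquad(B_2-B_1)(y-u)\le(B_2-B_1)(y),\\
 (f+B_1)(y+u)\le(f+B_1)(y).
\end{gathered}
\end{equation}
On compact intervals, the increments of $(f,B_1,B_2)$ are absolutely continuous with respect to those
of three independent driftless Brownian motions. By Lemma \ref{L:BM}, almost surely no point
satisfies \eqref{E:three}. Let $\theta\to\infty$ to conclude.
\end{proof}

\section{Coupling during the last unit of time}\label{S:last}

One unit of unscaled time has rescaled length $\tau_\beta:=1/(2\beta^3)$. Let $\Pi_\beta(g)$ denote
the law of $H^g_\beta(\tau_\beta)|_I$. A function $g$ defined only on $J$ is extended by $-\infty$. The
next result says that this unit of time erases exponentially small errors on $J$, and much larger
ones outside $J$. The proof is a coupling by change of measure (see Wang \cite{Wang} for the general
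method), with a potential that becomes singular only over $I$.

\begin{proposition}\label{P:last}
Let $g_\beta\in C(J)$ converge uniformly. Let $\tilde g_\beta:\R\to[-\infty,\infty)$ be measurable, and
suppose that for some $A,\kappa>0$ and all $\beta$,
\[
 \tilde g_\beta(x)\le A(1+|x|)\quad[x\in\R],\qquad\sup_J|\tilde g_\beta-g_\beta|\le\e^{-\kappa\beta}.
\]
Then $\TV(\Pi_\beta(\tilde g_\beta),\Pi_\beta(g_\beta))\to0$.
\end{proposition}

\begin{proof}
Put $g_\beta^-:=g_\beta-\e^{-\kappa\beta}$ on $J$. Since $g_\beta$ is itself an admissible choice of
$\tilde g_\beta$, it is enough to compare $\Pi_\beta(\tilde g_\beta)$ with $\Pi_\beta(g^-_\beta)$. We use unscaled
variables, and define
\[
 u(y):=\e^{\beta\tilde g_\beta(y/(2\beta^2))}\ \ge\ v(y):=\e^{\beta g^-_\beta(y/(2\beta^2))},\qquad
 v_*(x):=\min_{|y-x|\le1}v(y).
\]
Let $\Lambda:=2\beta^2I$ and $\Lambda^+:=\{x:\dist(x,\Lambda)\le\beta^2\}$. Let $U$ and $Y$ solve \eqref{E:SHE}
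with initial data $u$ and $v$. We must show that $\TV(U(1)|_\Lambda,Y(1)|_\Lambda)\to0$.

\smallskip\noindent\textbf{Step 1.} \emph{For large $\beta$, with $\ep:=\e^{-\kappa\beta/2}$,}
\begin{equation}\label{E:uv}
 u(y)-v(y)\le\ep\,v_*(x)\,\e^{|x-y|}\qquad[x\in\Lambda^+,\ y\in\R].
\end{equation}
If $y\in2\beta^2J$, then $u(y)-v(y)\le3\beta\e^{-\kappa\beta}v(y)$. By equicontinuity of $(g_\beta)$, the ratio
$v(y)/v_*(x)$ is at most $\e^{o(\beta)}$ when $|x-y|\le\beta^{3/2}$. Otherwise it is at most
$\e^{O(\beta)}\le\e^{|x-y|}$. If $y\notin2\beta^2J$, then $|x-y|\ge\beta^2$, and
\[
 \log[u(y)/v_*(x)]\le O(\beta)+A|x-y|/(2\beta)\le|x-y|-\beta^2/2 .
\]
This proves \eqref{E:uv}.

\smallskip\noindent\textbf{Step 2.} \emph{The change of measure.}
For $\delta\in(0,1/2)$ and $(t,x)\in[0,1]\times\R$ put
\[
 \lambda(t,x):=\delta+1-t+\dist(x,\Lambda),\qquad q:=\lambda^{-3}.
\]
The function $q$ is bounded and square integrable. Let $D$ solve
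\[
 \partial_tD=\tfrac12\partial_x^2D+(\xi-q)D,\qquad D(0)=u-v .
\]
The laws of $\xi-q$ and $\xi$ are equivalent, so $D\ge0$. The sum $Y+D$ starts from $u$ and solves
\eqref{E:SHE} with $\xi$ replaced by $\xi-V$, where
\[
 V:=\frac{qD}{Y+D}.
\]
The field $V$ is adapted and $0\le V\le q$. By Girsanov's theorem, $\xi-V$ is a white noise under the
probability measure $\mathrm Q$ with density $\exp\{\iint V\xi-\frac12\iint V^2\}$. By uniqueness of mild
solutions, the law of $Y+D$ under $\mathrm Q$ is the law of $U$ under $\P$. Pinsker's inequality gives
\begin{equation}\label{E:Pinsker}
 \TV\big(U(1),(Y+D)(1)\big)^2\le\TV(\P,\mathrm Q)^2\le\frac14\int_0^1\!\!\int_\R\E V(t,x)^2\,\d x\,\d t .
\end{equation}

\smallskip\noindent\textbf{Step 3.} \emph{The cost is small, uniformly in $\delta$.}
Let $B$ be a standard Brownian motion and put $R:=\int_0^tq(t-s,x+B_s)\,\d s$. Suppose that
$\lambda=\lambda(t,x)\le1/2$, so that $t\ge\lambda^{5/2}$. Outside an event of probability at most
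$2\exp(-\lambda^{-1/2}/2)$, we have $|B_s|\le\lambda$ for all $s\le\lambda^{5/2}$. For those $s$ we then
have $\lambda(t-s,x+B_s)\le3\lambda$, so that $R\ge\lambda^{-1/2}/27$. Hence
$\E\e^{-2R}\le C\exp(-c\lambda^{-1/2})$, and this bound is trivial when $\lambda>1/2$.

The mean of $D$ solves the heat equation with killing rate $q$. The Feynman--Kac formula,
\eqref{E:uv} and the Cauchy--Schwarz inequality give, for $x\in\Lambda^+$,
\begin{equation}\label{E:ED}
 \E D(t,x)=\E\big[(u-v)(x+B_t)\,\e^{-R}\big]\le C\ep\,v_*(x)\exp(-c\lambda^{-1/2}).
\end{equation}
Next, $Y(t,x)\ge v_*(x)\int_{x-1}^{x+1}Z(0,y;t,x)\,\d y$ and $\int_{-1}^1p_t\ge2/3$. So Jensen's inequality and
(F1) give $\E[1/Y(t,x)]\le C/v_*(x)$. Since $V^2\le q^2(D/Y)^{1/2}$, we find that on $\Lambda^+$,
\[
 \E V^2\le q^2\,(\E D)^{1/2}\,(\E[1/Y])^{1/2}
 \le C\ep^{1/2}\lambda^{-6}\exp(-c\lambda^{-1/2})\le C\ep^{1/2}.
\]
Outside $\Lambda^+$ we use $V^2\le\dist(x,\Lambda)^{-6}$. The right side of \eqref{E:Pinsker} is therefore at
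most $C(\beta^2\ep^{1/2}+\beta^{-10})$, with $C$ independent of $\delta$ and $\beta$.

For $x\in\Lambda$ we have $\lambda(1,x)=\delta$. By \eqref{E:ED}, $D(1,x)\to0$ in $L^1$ as $\delta\downarrow0$.
Lower semicontinuity of $\TV$, applied to the finite-dimensional marginals, now yields
\[
 \TV(U(1)|_\Lambda,Y(1)|_\Lambda)^2\le C(\beta^2\e^{-\kappa\beta/4}+\beta^{-10})\to0.\qedhere
\]
\end{proof}

\section{Dependence on the initial profile}\label{S:stab}

The aim of this section is the following proposition.

\begin{proposition}\label{P:stab}
Let $f\in\cC$ be regular for $t$ and $J$. If $f_\beta\to f$ and $g_\beta\to f$ in $\cC$, then
\[
 \TV\big(H_\beta^{f_\beta}(t)|_I\,,\,H_\beta^{g_\beta}(t)|_I\big)\to0 .
\]
\end{proposition}

We take $t_\beta:=t-\tau_\beta$ and work in a convergent coupling, with the notation of Section 3.
Nonnegative random variables $\ep_\beta$ are called \emph{negligible on} an event $E$ if
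\[
 \lim_{\kappa\downarrow0}\ \limsup_{\beta\to\infty}\ \P\big(E\cap\{\ep_\beta>\e^{-\kappa\beta}\}\big)=0 .
\]
Finite sums and constant multiples of negligible variables are negligible.

Where $\rho$ is constant, (F2) only tells us that $r(\cdot\,,M)$ varies by a factor $\e^{o(\beta)}$. The
next lemma improves this to a factor exponentially close to one. It takes the place of the
coalescence of geodesics.

\begin{lemma}\label{L:flat}
For $a<b<c$, the variables $\sup_{x\in J}[r(c,x)/r(b,x)-1]$ are negligible on $\{\rho(a)=\rho(c)\}$.
\end{lemma}

\begin{proof}
Put
\[
 X_\beta:=\beta^{-1}\log\frac{\mu_M([b,c])}{\mu_M([-\infty,a])}.
\]
Choose a nonnegative $\chi\in C_c^\infty((a,\infty))$ equal to $1$ on $[b,c]$. By \eqref{E:effect},
replacing $K_\beta$ with $K_\beta^{s\chi}$ turns $X_\beta$ into $X_\beta-s$. Thus
\[
 \P\{|X_\beta|\le\kappa\}\le\P\{|X_\beta+s|\le\kappa\}+\TV(K_\beta^{s\chi},K_\beta).
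\]
The events on the right are disjoint for $s=3\kappa,6\kappa,\dots,3n\kappa$. Averaging over these values
gives $\limsup_\beta\P\{|X_\beta|\le\kappa\}\le n^{-1}+\omega(3n\kappa)$. By \eqref{E:omega}, the left side
tends to zero with $\kappa$.

On $\{\rho(a)=\rho(c)\}$ we also have $X_\beta\le\beta^{-1}\log[r(c,M)/r(a,M)]\to0$. It follows that
$\e^{\beta X_\beta}$ is negligible on that event. Finally, $r(c,x)/r(b,x)$ is nondecreasing in $x$ by
\eqref{E:TP}, so for $x\in J$,
\[
 0\le\frac{r(c,x)}{r(b,x)}-1\le\frac{\mu_M([b,c])}{r(b,M)}\le\e^{\beta X_\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:stab}]
Put $F_\beta:=H_\beta^{f_\beta}(t_\beta)$ and $G_\beta:=H_\beta^{g_\beta}(t_\beta)$. Let $\mathcal B_\beta\subset C(I)$ be
arbitrary Borel sets, and put $\Phi_\beta(g):=\Pi_\beta(g)(\mathcal B_\beta)\in[0,1]$. By the Markov property, we
must prove that $\E[\Phi_\beta(F_\beta)-\Phi_\beta(G_\beta)]\to0$.

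Consider finite lists of rational numbers
\[
 a_1<b_1<b_1'<c_1'<c_1<\dots<a_m<b_m<b_m'<c_m'<c_m,
\]
and attach to each list the event
\[
 E:=\Big\{\rho(a_i)=\rho(c_i)\text{ for all }i,\quad\cR(f)\subset\bigcup_i(b_i',c_i')\Big\}.
\]
Since $f$ is regular, the compact set $\cR(f)$ lies in the open set $\R\setminus\cS$. It meets only finitely
many components of that set, and $\rho$ is constant on each. So these countably many events cover
the probability space, up to a null set. After making them disjoint, we see that it suffices to prove
\begin{equation}\label{E:goal}
 \E\big[\mathbf 1_{E'}\{\Phi_\beta(F_\beta)-\Phi_\beta(G_\beta)\}\big]\to0
\end{equation}
for a fixed list and a fixed event $E'\subset E$ determined by $L|_{\R\times J}$.

Define the weights
\[
 \alpha_i^F:=\beta^{-1}\log\int_{b_i'}^{c_i'}\e^{\beta f_\beta(y)}K_\beta(y,0)\,\d y,
\]
and define $\alpha_i^G$ in the same way from $g_\beta$. Both converge to the maximum of $f+L(\cdot\,,0)$
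on $[b_i',c_i']$. Hence
\begin{equation}\label{E:alpha}
 \alpha^F-\alpha^G\to0\qquad\text{almost surely}.
\end{equation}
For $x\in J$ put
\[
 r_i(x):=\mu_x\Big([-\infty,b_i]\setminus\bigcup_j[b_j,c_j]\Big),\qquad
 \hat F_\beta(x):=\beta^{-1}\log\sum_{i=1}^m\e^{\beta\alpha_i^F}r_i(x).
\]
The functions $r_i$ are positive and continuous. Define $\hat G_\beta$ with $\alpha^G$ in place of $\alpha^F$,
and with the same $\mathbf r=(r_1,\dots,r_m)$.

\medskip\noindent\textbf{Claim 1.} \emph{$\mathbf 1_E\,|\Phi_\beta(F_\beta)-\Phi_\beta(\hat F_\beta)|\to0$ in
probability, and likewise for $G_\beta$.}

\medskip\noindent\textbf{Proof of Claim 1.}
By Lemma \ref{L:flat}, $\ep_\beta:=\sum_j\sup_{x\in J}[r(c_j,x)/r(b_j,x)-1]$ is negligible on $E$. For
$y\in[b_i',c_i']$ and $x\in J$,
\[
 0\le r(y,x)-r_i(x)\le\sum_{j\le i}\mu_x([b_j,c_j])\le\ep_\beta\,r(y,x).
\]
Multiply by $\e^{\beta f_\beta(y)}K_\beta(y,0)$, integrate over $[b_i',c_i']$, and sum over $i$. With
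$O:=\bigcup_i(b_i',c_i')$, this gives
\[
 (1-\ep_\beta)\int_O\e^{\beta f_\beta(y)}K_\beta(y,x)\,\d y\le\e^{\beta\hat F_\beta(x)}
 \le\int_O\e^{\beta f_\beta(y)}K_\beta(y,x)\,\d y .
\]
By Lemma \ref{L:Laplace}(ii), $e_\beta:=\sup_J|F_\beta-\hat F_\beta|$ is therefore negligible on $E$.

By Lemma \ref{L:Laplace}(i), $F_\beta$ converges in $\cC$ almost surely. Fix $\kappa>0$ and a sample point.
Along those $\beta$ for which $e_\beta\le\e^{-\kappa\beta}$, Proposition \ref{P:last} applies to the pair
$(\hat F_\beta,F_\beta)$. Thus
\[
 \mathbf 1_{\{e_\beta\le\e^{-\kappa\beta}\}}\,|\Phi_\beta(F_\beta)-\Phi_\beta(\hat F_\beta)|\to0\qquad\text{almost surely}.
\]
Letting $\kappa\downarrow0$ proves Claim 1.

\medskip\noindent\textbf{Claim 2.} \emph{$\E[\mathbf 1_{E'}\{\Phi_\beta(\hat F_\beta)-\Phi_\beta(\hat G_\beta)\}]\to0$.}

\medskip\noindent\textbf{Proof of Claim 2.}
We can approximate $\mathbf 1_{E'}$ in $L^1$ by $w(L)$, where $w:C(\R\times J)\to[0,1]$ is a Lipschitz
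function of finitely many coordinates. Since $w(L_\beta)\to w(L)$, it suffices to prove the claim with
$w(L_\beta)$ in place of $\mathbf 1_{E'}$. Write
\[
 \Phi_\beta(\hat F_\beta)=\Psi_\beta(\alpha^F,\mathbf r),\qquad\Phi_\beta(\hat G_\beta)=\Psi_\beta(\alpha^G,\mathbf r),
\]
where $\Psi_\beta:\R^m\times C(J,(0,\infty))^m\to[0,1]$ is measurable.

Choose smooth $\chi_i:\R\to[0,1]$, supported in $[b_i,c_i]$ and equal to $1$ on $[b_i',c_i']$. Let
$s\in[0,\delta]^m$ and $\psi:=\sum_is_i\chi_i$. By \eqref{E:effect}, replacing $K_\beta$ with $K_\beta^\psi$ turns
$\alpha^F$ into $\alpha^F+s$. It leaves $\mathbf r$ exactly unchanged, because $\psi$ vanishes outside
$\bigcup_j[b_j,c_j]$. It moves $L_\beta$ by at most $\delta$. Therefore
\[
 \big|\E[w(L_\beta)\Psi_\beta(\alpha^F,\mathbf r)]-\E[w(L_\beta)\Psi_\beta(\alpha^F+s,\mathbf r)]\big|
 \le\TV(K_\beta^\psi,K_\beta)+C_w\delta,
\]
where $C_w$ depends only on $w$. The same bound holds for $\alpha^G$.

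Now average over $s\in[0,\delta]^m$. The averages of $\Psi_\beta(\cdot\,,\mathbf r)$ over the cubes
$\alpha^F+[0,\delta]^m$ and $\alpha^G+[0,\delta]^m$ differ by at most
$\min(1,\delta^{-1}\sum_i|\alpha_i^F-\alpha_i^G|)$. This tends to zero by \eqref{E:alpha}. Hence
\[
 \limsup_{\beta\to\infty}\big|\E[w(L_\beta)\{\Phi_\beta(\hat F_\beta)-\Phi_\beta(\hat G_\beta)\}]\big|
 \le2\omega(\delta)+2C_w\delta .
\]
Let $\delta\downarrow0$ and use \eqref{E:omega} to obtain Claim 2.

\medskip
The two claims imply \eqref{E:goal}, and the proposition follows.
\end{proof}

\section{Convergence in total variation: Proof of Theorem \ref{T:TV}}\label{S:TV}

Let $\m$ be the $\sigma$-finite law on $C(\R)$ of $a+B$, where $a$ is distributed according to Lebesgue
measure and $B$ is a two-sided Brownian motion. We begin with initial profiles that have a
continuous density with respect to $\m$.

\begin{lemma}\label{L:rev}
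Let $g$ be independent of the noise and of $\cL$, with law $\phi\,\d\m$, where $\phi$ is bounded and
continuous. Then $H^g_\beta(t)\to\h^g(t)$ in total variation on $C(\R)$, for every $t>0$.
\end{lemma}

\begin{proof}
Adding a constant to the initial profile adds the same constant to the solution. Let
$H:=H_\beta^B(t)$, and let $F\ge0$ be measurable. By \eqref{E:rev} and the substitution $a'=a+H(0)$,
\[
 \E F(H^g_\beta(t))=\int_\R\E[\phi(a+B)F(a+H)]\,\d a=\int_\R\E[\phi(a'-H)F(a'-B)]\,\d a'.
\]
The function $u:=a'-B$ has law $\m$, and $a'-H=-H_\beta^{-u}(t)$. So $H^g_\beta(t)$ has the density
\[
 \pi_\beta(u):=\E\,\phi\big(-H_\beta^{-u}(t)\big)
\]
with respect to $\m$. For $\m$-almost every $u$ we have $-u\in\cC$, and then $\pi_\beta(u)$ converges by
Lemma \ref{L:Laplace}(i). The densities are bounded by $\|\phi\|_\infty$, and $\m\{|u(0)|\le n\}=2n$. They
therefore converge in $L^1(\m)$ on $\{|u(0)|\le n\}$. By Lemma \ref{L:Laplace}(i) again,
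$H^g_\beta(t)\to\h^g(t)$ weakly, so $H^g_\beta(t,0)$ is tight. Hence $\pi_\beta$ converges in $L^1(\m)$, and its
limit is the density of $\h^g(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:TV}]
\textbf{Step 1.} \emph{One time and a regular profile.}
Suppose that $f_\beta\to f$ in $\cC$, where $f$ is regular for $t$ and $J$. Let $P_\beta$ and $Q$ be the laws of
$H^{f_\beta}_\beta(t)|_I$ and $\h^f(t)|_I$. For $n\ge1$ put
\[
 \phi_n(u):=c_n\Big(1-n\sup_{[-n,n]}|u-f|\Big)_+,
\]
where $c_n$ makes $\int\phi_n\,\d\m=1$. This is possible because Wiener measure has full support.

A function $g^n$ with law $\phi_n\d\m$ is within $1/n$ of $f$ on $[-n,n]$, and continues on each side as an
independent Brownian motion. We use the same two Brownian continuations for all $n$. Then
$g^n\to f$ in $\cC$ almost surely. Let $Q_\beta^n$ and $Q^n$ be the laws of $H^{g^n}_\beta(t)|_I$ and
$\h^{g^n}(t)|_I$. We claim that
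\[
 d_n:=\limsup_{\beta\to\infty}\TV(P_\beta,Q_\beta^n)\to0\qquad\text{as }n\to\infty.
\]
To see this, choose $\beta_n\uparrow\infty$ with $\TV(P_{\beta_n},Q^n_{\beta_n})\ge d_n-1/n$. Conditionally on
$(g^n)_{n\ge1}$, Proposition \ref{P:stab} applies along $(\beta_n)$, with $g_{\beta_n}:=g^n$. Convexity of $\TV$
and dominated convergence give $\TV(P_{\beta_n},Q^n_{\beta_n})\to0$, which proves the claim.

By Lemma \ref{L:rev}, $d_n=\limsup_\beta\TV(P_\beta,Q^n)$. Since $P_\beta\to Q$ weakly, we also have
$\TV(Q,Q^n)\le d_n$. Therefore $\limsup_\beta\TV(P_\beta,Q)\le2d_n$ for every $n$, and so $\TV(P_\beta,Q)\to0$.

\medskip\noindent\textbf{Step 2.} \emph{One time and general data.}
Let $\nu_\beta\to f\in\UC$, and take a convergent coupling for the time interval $[0,t/2]$. By Lemma
\ref{L:Laplace}(i), $H^{\nu_\beta}_\beta(t/2)\to\h^f(t/2)$ in $\cC$ almost surely. By (F5) and Proposition
\ref{P:regular}, the limit is almost surely regular for $t/2$ and $J$. By the Markov property and
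Step 1, the conditional laws of $H^{\nu_\beta}_\beta(t)|_I$ and $\h^f(t)|_I$, given the profiles at time $t/2$,
are at a distance that tends to zero almost surely. Averaging proves \eqref{E:TV} for $k=1$. By
translation invariance, it holds for every compact interval.

\medskip\noindent\textbf{Step 3.} \emph{Several times.}
Suppose that \eqref{E:TV} holds for $t_1,\dots,t_{k-1}$ and all compact intervals. It then holds with $I$
replaced by $[-n_\beta,n_\beta]$, provided that $n_\beta\to\infty$ slowly enough. Pass to a subsequence along
which these distances are summable, and couple each $(H^{\nu_\beta}_\beta(t_j))_{j<k}$ to one copy of
$(\h^f(t_j))_{j<k}$ so that the restrictions are optimally coupled. By the Borel--Cantelli lemma, almost
surely for all large $\beta$,
\[
 H^{\nu_\beta}_\beta(t_j)=\h^f(t_j)\quad\text{on }[-n_\beta,n_\beta]\qquad[j<k].
\]
By \eqref{E:Hgrowth} and Lemma \ref{L:Gamma}, the variables
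$A_\beta:=\sup_xH^{\nu_\beta}_\beta(t_{k-1},x)_+/(1+|x|)$ are tight. Fix $A>0$ and a sample point. Along those
$\beta$ for which $A_\beta\le A$, the profiles at time $t_{k-1}$ converge in $\cC$. By Step 2, the distance
between the conditional laws at time $t_k$, restricted to $I$, tends to zero along those $\beta$. The
Markov property and dominated convergence show that the upper limit in \eqref{E:TV} is at most
$\sup_\beta\P\{A_\beta>A\}$. Let $A\to\infty$ to complete the induction.
\end{proof}

\appendix
\section{An exceptional set for three Brownian motions}

The following first-moment estimate was used in the proof of Proposition \ref{P:regular}.

\begin{lemma}\label{L:BM}
Let $f,B_1,B_2$ be independent two-sided Brownian motions without drift. Almost surely, there is no
$y\in\R$ that satisfies \eqref{E:three} for all small $u\ge0$.
\end{lemma}

\begin{proof}
Put $X_1:=f+B_2$, $X_2:=B_2-B_1$ and $X_3:=f+B_1$. It suffices to exclude points $|y|\le n$ that
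satisfy \eqref{E:three} for $0\le u\le2\eta$, where $n$ and $\eta$ are fixed. Let $\gamma:=0.45$, and cover
$[-n,n]$ by $O(1/\delta)$ cells $[a,a+\delta]$, with $\delta<\eta$. Almost surely, for all small $\delta$, each
$X_i$ oscillates by at most $\delta^\gamma$ on every cell. A cell that contains such a point $y$ then satisfies
\begin{gather}
 X_i(a-u)-X_i(a)\le\delta^\gamma\qquad[0\le u\le\eta,\ i=1,2],\label{E:left}\\
 X_3(a+\delta+u)-X_3(a+\delta)\le\delta^\gamma\qquad[0\le u\le\eta].\label{E:right}
\end{gather}
These two events are independent. By the reflection principle, \eqref{E:right} has probability at most
$C\delta^\gamma$.

The Brownian motions $X_1$ and $X_2$ have correlation $1/2$. After a linear change of coordinates,
\eqref{E:left} says that a planar Brownian motion stays for time $\eta$ in a wedge of angle $2\pi/3$,
having started on the bisector at a distance of order $\delta^\gamma$ from the apex. By Spitzer's theorem
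\cite{Spitzer}, the exit time from a wedge of angle $\vartheta$ has a finite $p$th moment when
$p<\pi/(2\vartheta)$. Here the threshold is $3/4$, and we take $p=0.7$. By scaling and Markov's inequality,
\eqref{E:left} has probability at most $C\delta^{2p\gamma}$.

The expected number of cells that satisfy both conditions is thus at most
$C\delta^{-1+\gamma(1+2p)}=C\delta^{0.08}$. Let $\delta\downarrow0$ and apply Fatou's lemma.
\end{proof}

\end{document}
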